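# A short proof of the likelihood theory for factor models of high dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper gives a short, self-contained proof of the results of Bai and Li (2012) on the quasi maximum likelihood estimator of a factor model with $N$ variables and $T$ observations. Consistency, rates of convergence and limiting distributions are obtained under their assumptions and under all five of their identification conditions. The results for the loadings and the error variances place no restriction on the relative growth of $N$ and $T$. The proof compares the estimator with least squares on the true factors. One inequality, applied twice, gives first the rate and then the asymptotic expansion, so no preliminary consistency argument is needed.

## 1. Introduction

Factor models describe a large panel through a few common variables, and maximum likelihood is the classical way to fit them [1, 9]. The classical theory holds the number of variables $N$ fixed. Bai and Li [3] developed the theory in which $N$ grows with the sample size $T$. They showed that the estimated loadings and error variances converge at rate $\sqrt T$ and are asymptotically normal, however slowly or quickly $N$ grows. The corresponding result for principal components needs $\sqrt T/N\to0$ [2].

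The proof in [3] is long. Consistency is derived from uniform convergence of the likelihood, a boundedness argument for a random matrix, and a separate argument for each of five identification conditions. Rates and limiting distributions are then derived in a supplement.

Later work has extended the theory to correlated errors [4] and has studied whether the prior bounds on the variance estimates can be removed [7, 10]. The closest work on simplification is that of Barigozzi [6], who obtains the distribution of the loadings by comparing them with principal components and with infeasible least squares. That approach allows correlated errors. However, it requires $\sqrt T/N\to0$, uses a different normalization and does not treat the variance estimates, so it does not recover the theorem of [3].

The present paper proves all the results of Section 5 of [3], namely Proposition 5.1 and Theorems 5.1–5.4. The argument rests on three observations.

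1. Regression on the true factors splits the sample covariance matrix exactly into a positive semidefinite part of rank at most $r$ and a residual covariance matrix. Hence the fitted factors are strong, *whatever the estimated variances are*.
2. When the fitted factors are strong, an error in a variance estimate enters the corresponding loading with a coefficient of order at most $N^{-1/2}$. The error in the variance is in turn bounded by sampling noise and a multiple of the error in that loading. The two bounds close on each other.
3. Each identification condition is a smooth change of coordinates, which can be made at the end.

Several ingredients are known. The likelihood equations and the eigenvalue description of the loadings for given variances are classical [9]; see [8] for singular sample covariance matrices. That an error on the diagonal has little effect on a well-spread low-rank matrix is the principle behind heteroskedastic principal components [11]. Passing between normalizations by a rotation is used in [3, Section 8] for computation and in [5] for principal components. The contribution here is the direct argument of Appendix A, which uses no result from these papers.

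Section 2 gives the model and Section 3 the identification conditions. Section 4 states the results, Section 5 compares the proof with earlier ones, and Section 6 concludes. All proofs are in the appendices.

Throughout, $\|\cdot\|$ is the Frobenius norm, $\mu_r(\cdot)$ is the $r$th largest eigenvalue, and $K$ is a constant that may change from line to line. Limits are taken as $N,T\to\infty$, and
$$
\tau=N^{-1/2}+T^{-1/2},\qquad \delta=\tau T^{-1/2}.
$$
In a statement indexed by $i\le N$, **an $O_p$ factor is the same for all $i$**. Bounds involving $O_p$ are asserted on events whose probability tends to one.

## 2. Factor models

The model, with a fixed number $r$ of factors, is
$$
z_{it}=\alpha_i+\lambda_i'f_t+e_{it},\qquad i\le N,\quad t\le T.
$$
Let $\Lambda=(\lambda_1,\dots,\lambda_N)'$ and $\Psi=\operatorname{diag}(\sigma_1^2,\dots,\sigma_N^2)$, where $\sigma_i^2=Ee_{it}^2$. Let $M_{zz}$ and $M_{ff}$ be the sample covariance matrices of $z_t=(z_{1t},\dots,z_{Nt})'$ and $f_t$, with divisor $T$. The assumptions are those of [3].

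**Assumption A.** The $f_t$ are nonrandom, and $M_{ff}\to\overline M$, a positive definite matrix.

**Assumption B.** The $e_{it}$ are independent over $i$ and $t$ and identically distributed over $t$, with mean zero and $Ee_{it}^4\le C^4$.

**Assumption C.** For all $i$, $\|\lambda_i\|\le C$ and $C^{-2}\le\sigma_i^2\le C^2$. Moreover $N^{-1}\Lambda'\Psi^{-1}\Lambda\to Q$, a positive definite matrix, and $N^{-1}\sum_i\sigma_i^{-4}(\lambda_i\otimes\lambda_i)(\lambda_i\otimes\lambda_i)'\to\Omega$.

**Assumption D.** In estimation, the variances range over $[C^{-2},C^2]$, and $M_{ff}$ ranges over positive semidefinite matrices with entries in $[-C,C]$.

As in [3], $C$ is large enough for the true values to be interior to this set. We take this to mean that the entries of $\overline M$ lie in $(-C,C)$ and that $C^{-2}+c\le\sigma_i^2\le C^2-c$ for some $c>0$ and all $i$. Enlarging $C$ always provides such a margin. The estimated loadings are not assumed bounded, and the estimated variances may lie on the boundary.

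The maximum likelihood estimator (MLE) $(\hat\Lambda,\hat M_{ff},\hat\Psi)$ minimizes
$$
\ell=\ln|\Sigma|+\operatorname{tr}(M_{zz}\Sigma^{-1}),\qquad \Sigma=\Lambda M_{ff}\Lambda'+\Psi, \tag{2.1}
$$
subject to Assumption D and an identification condition.

It is convenient to put $B=\Lambda M_{ff}^{1/2}$, with rows $b_i'$, so that $\Sigma=BB'+\Psi$. Let $g_t=M_{ff}^{-1/2}(f_t-\bar f)$. Regressing $z_{it}$ on a constant and $g_t$ gives the infeasible estimator
$$
\tilde b_i=b_i+\eta_i,\qquad \eta_i=\frac1T\sum_{t=1}^Tg_te_{it}.
$$
Let $P$ be the $T\times T$ projection onto the residual space of this regression. It has rank $T-r-1$. Put $e_i=(e_{i1},\dots,e_{iT})'$ and
$$
u_{ij}=T^{-1}e_i'Pe_j-\sigma_i^2\,1(i=j).
$$
With $U=(u_{ij})$ and $\tilde B=(\tilde b_1,\dots,\tilde b_N)'$, the decomposition into fitted and residual sums of squares reads
$$
M_{zz}=\tilde B\tilde B'+(\Psi+U),\qquad \Psi+U\ \text{positive semidefinite}. \tag{2.2}
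$$

## 3. Identification conditions

Let $\Lambda_1$ be the top $r\times r$ block of $\Lambda$. One of the following conditions is imposed on both the true parameters and the estimator.

| | Restriction on $M_{ff}$ | Restriction on $\Lambda$ |
|---|---|---|
| IC1 | none | $\Lambda_1=I_r$ |
| IC2 | diagonal, distinct decreasing entries | $N^{-1}\Lambda'\Psi^{-1}\Lambda=I_r$ |
| IC3 | $I_r$ | $N^{-1}\Lambda'\Psi^{-1}\Lambda$ diagonal, distinct decreasing entries |
| IC4 | diagonal | $\Lambda_1$ lower triangular with unit diagonal |
| IC5 | $I_r$ | $\Lambda_1$ lower triangular and invertible |

Distinctness is understood to hold in the limit as well, that is, for $\overline M$ under IC2 and for $Q$ under IC3. Under IC2, IC3 and IC5 the column signs of $\hat\Lambda$ are matched to those of $\Lambda$, as in [3]. We do this by making corresponding columns have positive inner product.

Some of these restrictions involve the sample size. We therefore allow the $f_t$, and under IC2 and IC3 the $\lambda_i$, to be fixed sequences multiplied by normalizing matrices with invertible limits.

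## 4. Asymptotic properties of the likelihood estimators

The central result involves no identification condition. It says that the MLE is close to least squares on the true factors, simultaneously in every row.

**Proposition 4.1.** *Let Assumptions A–C hold, with $C$ as in Section 2. Let $(\hat B,\hat\Psi)$ minimize (2.1) over all $N\times r$ matrices $B$ and all variances in $[C^{-2},C^2]$. There are random variables $\epsilon_i\ge T^{-1/2}+\|\eta_i\|+|u_{ii}|$, with $E\epsilon_i^2\le K/T$, for which the following holds. After $\hat B$ is multiplied on the right by a suitable orthogonal matrix, the differences*
$$
\zeta_i=\hat b_i-\tilde b_i,\qquad d_i=\hat\sigma_i^2-\sigma_i^2
$$
*satisfy, for all $i\le N$,*
$$
\|\zeta_i\|\le O_p(\tau)\,\epsilon_i,\qquad |d_i|\le O_p(1)\,\epsilon_i, \tag{4.1}
$$
$$
d_i=u_{ii}-2b_i'\zeta_i+O_p(1)\,\epsilon_i^2. \tag{4.2}
$$

The four theorems below are Theorems 5.1–5.4 of [3]. In all of them, Assumptions A–D hold. The first contains the consistency result, Proposition 5.1 of [3].

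**Theorem 4.1.** *Under any of IC1–IC5,*
$$
\frac1N\sum_{i=1}^N\frac{\|\hat\lambda_i-\lambda_i\|^2}{\hat\sigma_i^2},\qquad
\frac1N\sum_{i=1}^N(\hat\sigma_i^2-\sigma_i^2)^2,\qquad
\|\hat M_{ff}-M_{ff}\|^2
$$
*are all $O_p(T^{-1})$.*

To describe the limiting distributions, let $x_1,x_2,\dots$ be independent with $x_i\sim\mathcal N(0,\sigma_i^2\overline M^{-1})$. Let $\Psi_r=\operatorname{diag}(\sigma_1^2,\dots,\sigma_r^2)$, and let $m_k$ be the $k$th diagonal entry of $\overline M$. Under IC1, IC4 and IC5 put
$$
Y=(x_1,\dots,x_r)(\Lambda_1')^{-1},
$$
so that $\operatorname{Var}(\operatorname{vec}Y)=\Theta\otimes\overline M^{-1}$ with $\Theta=(\Lambda_1'\Psi_r^{-1}\Lambda_1)^{-1}$. Define an $r\times r$ matrix $A^\circ$ by
$$
\begin{aligned}
&\text{IC1:}&& A^\circ=-Y;\\
&\text{IC4:}&& A^\circ_{kk}=-Y_{kk},\quad A^\circ_{kl}=-Y_{kl},\quad A^\circ_{lk}=(m_k/m_l)Y_{kl}\quad(k>l);\\
&\text{IC5:}&& A^\circ_{kk}=0,\quad A^\circ_{kl}=-Y_{kl},\quad A^\circ_{lk}=Y_{kl}\quad(k>l).
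\end{aligned} \tag{4.3}
$$
Put $\Pi_j=\operatorname{Var}(A^\circ\lambda_j)$. Let $I_r^p$ be the diagonal matrix whose first $p$ diagonal entries are one and whose others are zero.

**Theorem 4.2.** *For fixed $j$, $\sqrt T(\hat\lambda_j-\lambda_j)$ converges in distribution to a centered normal vector with covariance matrix*
$$
\begin{aligned}
&(\lambda_j'\Psi_r\lambda_j+\sigma_j^2)\,\overline M^{-1}&&\text{under IC1, for } j>r;\\
&\sigma_j^2\,\overline M^{-1}&&\text{under IC2 or IC3};\\
&\Pi_j+\sigma_j^2\,\overline M^{-1}&&\text{under IC4 or IC5, for } j>r;\\
&\Pi_j+\sigma_j^2(2I_r^p-I_r)\,\overline M^{-1}&&\text{under IC4 or IC5, for } j\le r.
\end{aligned}
$$
*Here $p=j-1$ under IC4 and $p=j$ under IC5.*

Under IC1 the first $r$ loadings are not estimated. The matrix $\Pi_j$ equals the matrix $\Pi$ of [3] under IC4 and the matrix $\Xi$ of [3] under IC5, as is checked in Appendix B.

Let $D_r^+$ be the Moore–Penrose inverse of the duplication matrix. Let $J_r$ be the matrix for which $J_r\operatorname{vec}(M)=\operatorname{diag}(M)$, the vector of diagonal entries of $M$.

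**Theorem 4.3.** *Under IC1,*
$$
\sqrt T\operatorname{vech}(\hat M_{ff}-M_{ff})\xrightarrow{d}\mathcal N\big(0,\,4D_r^+(\Psi_r\otimes\overline M)D_r^{+\prime}\big).
$$
*Under IC2, if the errors are normal and $N/T\to0$,*
$$
\sqrt{NT}\operatorname{diag}(\hat M_{ff}-M_{ff})\xrightarrow{d}\mathcal N\big(0,\,J_r[2(I_r\otimes\overline M)\Omega(I_r\otimes\overline M)+4Q\otimes\overline M]J_r'\big).
$$
*Under IC4,*
$$
\sqrt T\operatorname{diag}(\hat M_{ff}-M_{ff})\xrightarrow{d}\mathcal N\big(0,\,4J_r(\Theta\otimes\overline M)J_r'\big).
$$

**Theorem 4.4.** *Under any of IC1–IC5, for fixed $j$,*
$$
\sqrt T(\hat\sigma_j^2-\sigma_j^2)\xrightarrow{d}\mathcal N\big(0,\sigma_j^4(2+\kappa_j)\big),
$$
*where $\kappa_j$ is the excess kurtosis of $e_{jt}$.*

## 5. Comparison with earlier proofs

In [3], global optimality is used to prove consistency of a parameter of growing dimension. Here it is used only to show that the fit selects the $r$ largest eigenvalues of a weighted covariance matrix. The likelihood is never compared with its expectation, and the five consistency arguments are replaced by one application of the mean value theorem.

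A comparison with principal components, as in [6], inherits an error of order $1/N$ from the diagonal of the error covariance matrix. In the likelihood equations that diagonal appears only through $\hat\Psi-\Psi$. The proof below keeps this difference intact and bounds it together with the loadings, which is why the condition $\sqrt T/N\to0$ does not arise.

## 6. Conclusion

The likelihood theory of [3] follows from a row-by-row comparison of the MLE with least squares on the true factors. The comparison needs only the likelihood equations, an eigenvalue bound and second moment calculations. The identification conditions affect only the final change of coordinates. Factor scores, which [3] estimates in a separate stage, are not considered here.

## Appendix A: Proof of Proposition 4.1

By Assumptions A and C, the $b_i$ are bounded and $S=N^{-1}B'\Psi^{-1}B$ has a positive definite limit. Hence the nonrandom matrix
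$$
V_0=\Psi^{-1}B(B'\Psi^{-1}B)^{-1}
$$
has entries $O(1/N)$. Let $u_i$ be the $i$th column of $U$, and define
$$
\epsilon_i=T^{-1/2}+\|\eta_i\|+|u_{ii}|+N^{-1/2}\|u_i\|+N^{1/2}\|V_0'u_i\|.
$$

**Lemma A.1.** *The $u_{ij}$ with $i<j$ are centered and uncorrelated, $Eu_{ii}=O(1/T)$, and $Eu_{ij}^2\le K/T$ for all $i,j$. If $w$ is a nonrandom $N$-vector with entries $O(1/N)$, then $E(w'u_i)^2\le K/(NT)$. Consequently $E\epsilon_i^2\le K/T$.*

*Proof.* For $i\ne j$, independence gives $Eu_{ij}=0$ and $Eu_{ij}^2=\sigma_i^2\sigma_j^2\operatorname{tr}(P)/T^2$. In a product of two different entries above the diagonal, some vector $e_i$ occurs exactly once, so the product has mean zero. On the diagonal, $Eu_{ii}=-(r+1)\sigma_i^2/T$ and
$$
\operatorname{Var}(e_i'Pe_i)=(Ee_{it}^4-\sigma_i^4)\sum_tP_{tt}^2+2\sigma_i^4\sum_{s\ne t}P_{st}^2\le2C^4T.
$$
It follows that $E(w'u_i)^2\le2\sum_jw_j^2Eu_{ij}^2\le K/(NT)$. Finally, $E\|\eta_i\|^2=r\sigma_i^2/T$. ∎

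A minimizer $(\hat B,\hat\Psi)$ exists because $\ell\ge\ln|\Sigma|\to\infty$ as $\|B\|\to\infty$. The bounds below hold simultaneously for all minimizers. Let $\pi$ be the nearest-point map from $\mathbb R$ to $[C^{-2},C^2]$.

**Lemma A.2.** *With probability tending to one, $\hat B$ has rank $r$, and $V=\hat\Psi^{-1}\hat B(\hat B'\hat\Psi^{-1}\hat B)^{-1}$ satisfies*
$$
\hat B=(M_{zz}-\hat\Psi)V,\qquad \|V\|=O_p(N^{-1/2}). \tag{A.1}
$$
*Moreover,*
$$
\hat\sigma_i^2=\pi\big(\sigma_i^2+u_{ii}+\|\tilde b_i\|^2-\|\hat b_i\|^2\big). \tag{A.2}
$$

*Proof.* Put $\hat\Sigma=\hat B\hat B'+\hat\Psi$ and $Z=\hat\Sigma-M_{zz}$. The differential of $\ell$ is $\operatorname{tr}(\hat\Sigma^{-1}Z\hat\Sigma^{-1}\,d\Sigma)$. Since $B$ is unconstrained, $Z\hat\Sigma^{-1}\hat B=0$. The identity $\hat\Psi^{-1}-\hat\Sigma^{-1}=\hat\Sigma^{-1}\hat B\hat B'\hat\Psi^{-1}$ then gives $Z\hat\Psi^{-1}=Z\hat\Sigma^{-1}$. Therefore
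$$
Z\hat\Psi^{-1}\hat B=0,\qquad \hat\Sigma^{-1}Z\hat\Sigma^{-1}=\hat\Psi^{-1}Z\hat\Psi^{-1}. \tag{A.3}
$$
By the second equation, $\partial\ell/\partial\sigma_i^2$ has the sign of $\hat\sigma_i^2+\|\hat b_i\|^2-(M_{zz})_{ii}$. This derivative is zero at an interior minimum, nonnegative at the lower endpoint and nonpositive at the upper endpoint. Together with (2.2), this is (A.2).

Now put $W=\hat\Psi^{-1/2}M_{zz}\hat\Psi^{-1/2}$ and $L=\hat\Psi^{-1/2}\hat B\hat B'\hat\Psi^{-1/2}$. By (2.2),
$$
\mu_r(W)\ge\mu_r(\tilde B'\hat\Psi^{-1}\tilde B)\ge C^{-2}\mu_r(\tilde B'\tilde B).
$$
The right side is at least a positive multiple of $N$ with probability tending to one, because $B'B\ge C^{-2}NS$ and $\|\tilde B-B\|^2=O_p(N/T)$.

The first equation in (A.3) gives $WL=L+L^2$, so $W$ and $L$ commute. Let $s_k$ and $l_k$ be their eigenvalues in a common orthonormal eigenbasis. Each $l_k$ is either $0$ or $s_k-1$, and
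$$
\ell=\ln|\hat\Psi|+\operatorname{tr}W-\sum_{k:\,l_k>0}(s_k-1-\ln s_k).
$$
With $\hat\Psi$ held fixed, any choice of at most $r$ indices with $s_k>1$ is attainable by some $B$. The function $s-1-\ln s$ is positive and increasing for $s>1$, so a minimizer selects the $r$ largest $s_k$. Hence $\mu_r(\hat B'\hat\Psi^{-1}\hat B)=\mu_r(W)-1$, and
$$
\|V\|^2\le C^2\operatorname{tr}\big[(\hat B'\hat\Psi^{-1}\hat B)^{-1}\big]=O_p(1/N).
$$
The equation in (A.1) is the first equation in (A.3), rearranged. ∎

**Proof of Proposition 4.1.** Multiplying $\hat B$ on the right by an orthogonal matrix multiplies $V$ by the same matrix. By the polar decomposition, we may therefore assume that $R=\tilde B'V$ is symmetric and positive semidefinite. Substituting (2.2) into (A.1) gives
$$
\hat B=\tilde BR+\rho,\qquad \rho=(U+\Psi-\hat\Psi)V.
$$
Since $V'\hat B=I_r$, premultiplying by $V'$ gives $I_r=R^2+V'\rho$. Also $|x-1|\le|x^2-1|$ for $x\ge0$. Writing $v_i'$ and $\rho_i'$ for the rows of $V$ and $\rho$, we obtain
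$$
\zeta_i=(R-I_r)\tilde b_i+\rho_i,\qquad \rho_i=V'u_i-d_iv_i,\qquad \|R-I_r\|\le\|V'\rho\|. \tag{A.4}
$$
Define the finite random variables
$$
\Delta=\max_i\frac{\|\zeta_i\|}{\epsilon_i},\qquad
\gamma=\max_i\frac{\|\rho_i\|}{\epsilon_i},\qquad
\beta=\max_i\frac{\|V'u_i\|}{\epsilon_i}.
$$

*Step 1: the basic inequality.* Since $\sum_i\epsilon_i^2=O_p(N/T)$,
$$
\|R-I_r\|\le\|V\|\,\|\rho\|\le O_p(T^{-1/2})\,\gamma. \tag{A.5}
$$
Also $\|\tilde b_i\|\le K+\epsilon_i\le K\sqrt T\,\epsilon_i$. Hence (A.4) gives $\Delta\le O_p(1)\gamma$.

Next we claim that
$$
|d_i|\le K(1+\Delta)\epsilon_i. \tag{A.6}
$$
If $(1+\Delta)\epsilon_i\ge1$, this holds because $|d_i|\le C^2$. Otherwise $\|\eta_i\|+\|\zeta_i\|<1$, so $\tilde b_i$ and $\hat b_i$ are bounded. As $\pi$ is 1-Lipschitz and fixes $\sigma_i^2$, (A.2) then gives $|d_i|\le|u_{ii}|+K\|\zeta_i\|$, which implies (A.6).

By (A.4), (A.6) and $\|v_i\|\le\|V\|$,
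$$
\gamma\le\beta+O_p(N^{-1/2})(1+\Delta). \tag{A.7}
$$
Insert this into $\Delta\le O_p(1)\gamma$. The coefficient of $\Delta$ on the right is below $1/2$ with probability tending to one, so
$$
\Delta\le O_p(1)\,(\beta+N^{-1/2}). \tag{A.8}
$$

*Step 2: the rate.* Since $\|u_i\|\le N^{1/2}\epsilon_i$, we have $\beta\le N^{1/2}\|V\|=O_p(1)$. Thus $\Delta=O_p(1)$ by (A.8). With (A.6), this shows that $\|\hat b_i-b_i\|$ and $|d_i|$ are at most $O_p(1)\epsilon_i$.

*Step 3: the expansion.* Because the $b_i$ are bounded, Step 2 shows that both $\|\hat B-B\|$ and $\|\hat\Psi^{-1}\hat B-\Psi^{-1}B\|$ are $O_p(\sqrt{N/T})$. Hence $\hat S=N^{-1}\hat B'\hat\Psi^{-1}\hat B$ equals $S+O_p(T^{-1/2})$. Since $V=N^{-1}\hat\Psi^{-1}\hat B\hat S^{-1}$,
$$
\|V-V_0\|=O_p\big((NT)^{-1/2}\big). \tag{A.9}
$$
Splitting $V'u_i=V_0'u_i+(V-V_0)'u_i$ now gives
$$
\beta\le N^{-1/2}+N^{1/2}\|V-V_0\|=O_p(\tau).
$$
A second use of (A.8), followed by (A.7), shows that $\Delta$ and $\gamma$ are $O_p(\tau)$. This proves (4.1).

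Finally, the argument of $\pi$ in (A.2) is $\sigma_i^2+y_i-2\eta_i'\zeta_i-\|\zeta_i\|^2$, where $y_i=u_{ii}-2b_i'\zeta_i$ is at most $O_p(1)\epsilon_i$ in absolute value. The margin $c$ gives $|\pi(\sigma_i^2+y)-\sigma_i^2-y|\le y^2/c$ for every real $y$. This and the Lipschitz property of $\pi$ prove (4.2). ∎

## Appendix B: Proofs of Theorems 4.1–4.4

### B.1. Imposing the identification conditions

We first improve the bound on $\hat S-S$. Expand $\hat b_i\hat b_i'/\hat\sigma_i^2$ around the true values. The remainder after the linear terms is at most $K(\|\hat b_i-b_i\|^2+d_i^2)$. Substituting $\hat b_i-b_i=\eta_i+\zeta_i$ and (4.2), we get
$$
\hat S-S=\frac1N\sum_{i=1}^N\Big(\frac{b_i\eta_i'+\eta_ib_i'}{\sigma_i^2}-\frac{u_{ii}\,b_ib_i'}{\sigma_i^4}\Big)+L_\zeta+O_p(T^{-1}). \tag{B.1}
$$
Each entry of $L_\zeta$ is a linear combination of the entries of $\zeta_1,\dots,\zeta_N$ with nonrandom coefficients $O(1/N)$, so $L_\zeta=O_p(\delta)$ by (4.1). The summands in (B.1) are independent, with means and second moments $O(1/T)$. Therefore
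$$
\hat S-S=O_p(\delta),\qquad \hat B_1-B_1=O_p(T^{-1/2}), \tag{B.2}
$$
where the second statement concerns the top $r\times r$ blocks and follows from (4.1).

Since $\hat B$ has rank $r$, the solutions of $\hat\Lambda\hat M_{ff}\hat\Lambda'=\hat B\hat B'$ are
$$
\hat\Lambda=\hat BG^{-1},\qquad \hat M_{ff}=GG',
$$
with $G$ invertible. The identification conditions determine $G$ as follows, up to row signs under IC2, IC3 and IC5.

- Under IC1, $G=\hat B_1$.
- Under IC4 and IC5, the rows of $G$ come from the Gram–Schmidt process applied to the rows of $\hat B_1$. They are normalized under IC5 and not under IC4.
- Under IC2 and IC3, the rows of $G$ are the ordered eigenvectors of $\hat S$. Their squared lengths are the eigenvalues under IC2, and one under IC3.

The limit of $B_1$ is invertible in the first two cases, and the limit of $S$ has simple positive eigenvalues in the third. So $G$ can be taken to be a smooth function of $\hat B_1$ or $\hat S$ near that limit, with value $M_{ff}^{1/2}$ at $B_1$ or $S$. Define $A$ by $G=(I_r+A')^{-1}M_{ff}^{1/2}$. By (B.2) and the mean value theorem,
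$$
A=O_p(T^{-1/2})\ \text{ under IC1, IC4, IC5},\qquad A=O_p(\delta)\ \text{ under IC2, IC3}. \tag{B.3}
$$
Put $\xi_i=M_{ff}^{-1/2}\eta_i$. Then $\hat\lambda_i=(I_r+A)(\lambda_i+\xi_i+M_{ff}^{-1/2}\zeta_i)$ and $\hat M_{ff}=(I_r+A')^{-1}M_{ff}(I_r+A)^{-1}$. Hence
$$
\hat\lambda_i-\lambda_i=\xi_i+A\lambda_i+O_p(\tau)\,\epsilon_i, \tag{B.4}
$$
$$
\hat M_{ff}-M_{ff}=-A'M_{ff}-M_{ff}A+O_p(T^{-1}). \tag{B.5}
$$

It remains to identify this estimator with the MLE of Section 2. By (B.4), $\|\hat\Lambda-\Lambda\|=o_p(\sqrt N)$, so the smooth choice of $G$ obeys the sign convention. By (B.5), $\hat M_{ff}$ obeys Assumption D. Both statements hold with probability tending to one. On that event the constrained and unconstrained minima of $\ell$ are equal. Every constrained minimizer therefore comes from an unconstrained one, and satisfies (B.3)–(B.5).

### B.2. Proofs of the theorems

**Proof of Theorem 4.1.** By (B.3), (B.4) and (4.1), both $\|\hat\lambda_i-\lambda_i\|$ and $|d_i|$ are at most $O_p(1)\epsilon_i$. Square and average over $i$, using $\hat\sigma_i^2\ge C^{-2}$. The third claim follows from (B.3) and (B.5). ∎

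**Proof of Theorem 4.2.** We first check that $\max_t\|g_t\|^2=o(T)$. It suffices to consider a fixed sequence $f_t$. Let $\bar f_s$ be the mean of its first $s$ terms and put $h_s=f_s-\bar f_{s-1}$. The centered sum of squares increases by $(1-1/s)\|h_s\|^2$ at step $s$, so Assumption A gives $h_s=o(\sqrt s)$. Since $\bar f_s-\bar f_{s-1}=h_s/s$, both $\bar f_s$ and $f_s$ are $o(\sqrt s)$, as required. Lyapunov's theorem now shows that any finite collection of the $\sqrt T\xi_i$ converges jointly to the corresponding $x_i$.

Under IC2 and IC3, $\sqrt TA=o_p(1)$, and (B.4) gives the result.

Under IC1, IC4 and IC5, the matrix $(\hat\Lambda_1-\Lambda_1)'(\Lambda_1')^{-1}$ is respectively zero, strictly upper triangular and upper triangular. By (B.4) it equals
$$
A+(\xi_1,\dots,\xi_r)(\Lambda_1')^{-1}+O_p(\delta).
$$
Up to $O_p(\delta)$, this determines all of $A$ under IC1, its entries on and below the diagonal under IC4, and its entries below the diagonal under IC5. The remaining entries follow from (B.5), whose left side is diagonal under IC4 and zero under IC5. Comparing with (4.3), we find that $\sqrt TA\xrightarrow{d}A^\circ$ jointly with the $\sqrt T\xi_i$. Thus
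$$
\sqrt T(\hat\lambda_j-\lambda_j)\xrightarrow{d}x_j+A^\circ\lambda_j.
$$
For $j>r$ the two terms are independent, which gives the stated covariance matrices.

Let $j\le r$ under IC4 or IC5. The last $r-p$ coordinates of $\hat\lambda_j-\lambda_j$ vanish, so those of $A^\circ\lambda_j$ equal those of $-x_j$. The entry $A^\circ_{kl}$ involves only the $x_i$ with $i\le\min(k,l)$. Also $\lambda_{jl}=0$ for $l>j$, and $A^\circ_{jj}=0$ under IC5. So the first $p$ coordinates of $A^\circ\lambda_j$ are independent of $x_j$. It follows that
$$
\operatorname{Cov}(A^\circ\lambda_j,x_j)=-\sigma_j^2(I_r-I_r^p)\overline M^{-1}.
$$
This matrix is diagonal, and adding twice it to $\Pi_j+\sigma_j^2\overline M^{-1}$ gives the last formula. ∎

*Remark.* In [3], $\Pi$ and $\Xi$ are the limiting covariance matrices of $\sqrt TA_*\lambda_j$, where
$$
A_*=(\hat\Lambda-\Lambda)'\hat\Psi^{-1}\hat\Lambda(\hat\Lambda'\hat\Psi^{-1}\hat\Lambda)^{-1}=I_r-M_{ff}^{-1/2}B'VG'.
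$$
By (A.5) and (A.9), $B'V=R-(\tilde B-B)'V=I_r+O_p(\delta)$. Hence $A_*=I_r-(I_r+A)^{-1}+O_p(\delta)=A+O_p(\delta)$, and these matrices equal $\Pi_j$.

**Proof of Theorem 4.3.** Under IC1 and IC4, (B.5) gives
$$
\sqrt T(\hat M_{ff}-M_{ff})\xrightarrow{d}-A^{\circ\prime}\overline M-\overline MA^\circ.
$$
Under IC1, the vech of the limit is $2D_r^+\operatorname{vec}(\overline MY)$, and $\operatorname{Var}(\operatorname{vec}\overline MY)=\Psi_r\otimes\overline M$. Under IC4, its diagonal entries are $2m_kY_{kk}$, which are independent with variances $4m_k\Theta_{kk}$. These are the stated limits.

Under IC2 we need to show that $L_\zeta=o_p(\delta)$. For a nonrandom vector $w$ with entries $O(1/N)$, write
$$
w'\rho=w'UV_0+w'U(V-V_0)-w'(\hat\Psi-\Psi)V.
$$
The first term is $O_p(N^{-1}T^{-1/2})$ by Lemma A.1, treating the diagonal and off-diagonal entries of $U$ separately. The second is $O_p(N^{-1/2}T^{-1})$, by (A.9) and $\|Uw\|=O_p(T^{-1/2})$. The third is $O_p(N^{-1}T^{-1/2})$, by (4.1) and (A.1). So $w'\rho=o_p(\delta)$. Apply this to the columns of $V_0$, and use $\|\rho\|=O_p(\sqrt N\delta)$, to get
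$$
\|R-I_r\|\le\|V_0'\rho\|+\|V-V_0\|\,\|\rho\|=o_p(\delta).
$$
By (A.4), $\sum_iw_i\zeta_i=(R-I_r)\tilde B'w+\rho'w=o_p(\delta)$, as claimed.

Under IC2, $S=M_{ff}$ is diagonal and the diagonal entries of $\hat M_{ff}$ are the eigenvalues of $\hat S$. These eigenvalues are simple in the limit, so they equal $\hat S_{kk}+O_p(\delta^2)$. When $N/T\to0$, we have $\sqrt{NT}\,\delta\to1$, and (B.1) gives
$$
\sqrt{NT}(\hat M_{ff}-M_{ff})_{kk}=\sqrt{\frac TN}\sum_{i=1}^N\Big(\frac{2b_{ik}\eta_{ik}}{\sigma_i^2}-\frac{b_{ik}^2(u_{ii}-Eu_{ii})}{\sigma_i^4}\Big)+o_p(1).
$$
With normal errors, the $\eta_i\sim\mathcal N(0,\sigma_i^2I_r/T)$ and the $T(u_{ii}+\sigma_i^2)/\sigma_i^2\sim\chi^2_{T-r-1}$ are mutually independent. By Lyapunov's theorem the limit is normal, with $(k,l)$ covariance
$$
4m_k\,1(k=l)+2m_km_l\lim_{N\to\infty}\frac1N\sum_{i=1}^N\frac{\lambda_{ik}^2\lambda_{il}^2}{\sigma_i^4}.
$$
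Since $Q=I_r$ under IC2, this is the stated matrix. ∎

**Proof of Theorem 4.4.** By (4.1) and (4.2), $d_j=u_{jj}+O_p(\delta)$. Moreover,
$$
u_{jj}=\frac1T\sum_{t=1}^T(e_{jt}^2-\sigma_j^2)-\bar e_j^{\,2}-\|\eta_j\|^2,
$$
where $\bar e_j$ is the mean of $e_{j1},\dots,e_{jT}$. The last two terms are $O_p(1/T)$. The central limit theorem for i.i.d. variables completes the proof. ∎
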